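# Shuffles of words and the interval formulas for permutations and planar binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Ronco proved that the product of two permutations, of two planar binary trees, or of two vertices of cubes is the sum of the elements of an interval. We deduce this theorem from one elementary observation on shuffles of words, using only the moves which generate the orders.

## Introduction

Let $K$ be a field. Let $S_n$ be the symmetric group, $Y_n$ the set of planar binary trees with $n$ interior vertices, and $Q_n=\{\pm1\}^{n-1}$. Each of these families spans a graded $K$-algebra. Each also carries a partial order and two operations, 'over' $/$ and 'under' $\backslash$, all recalled below. The theorem of Loday and Ronco [12, Theorems 4.1, 5.1, 6.1] consists of the formulas

$$\sigma*\tau=\sum_{\sigma/\tau\le\omega\le\sigma\backslash\tau}\omega\qquad(\sigma\in S_p,\ \tau\in S_q),\tag{1}$$

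$$u*v=\sum_{u/v\le t\le u\backslash v}t\qquad(u\in Y_p,\ v\in Y_q),\tag{2}$$

$$\epsilon*\delta=\sum_{\epsilon/\delta\le\eta\le\epsilon\backslash\delta}\eta=\epsilon/\delta+\epsilon\backslash\delta\qquad(\epsilon\in Q_p,\ \delta\in Q_q).\tag{3}$$

We code a permutation, or a tree with a marked leaf, by a word in two kinds of letters, left and right. The two factors of a product become a word $U$ in left letters and a word $V$ in right letters. The product becomes their shuffle, and 'over' and 'under' become $VU$ and $UV$. An elementary move of the order either exchanges two letters of different kinds or involves one kind only. No move of the second sort can occur between $VU$ and $UV$, since it could never be undone. This gives (1) and (2), and (3) is read off from the same words.

Formula (1) already has a short proof by inversion sets, so the gain lies mainly in (2). In [12] that formula is transferred from (1) along a map $\psi:S_n\to Y_n$. The transfer rests on four facts: the fibers of $\psi$ are intervals, the quotient order is the order on trees, $\psi$ respects $/$ and $\backslash$, and its transpose is multiplicative. Hivert, Novelli and Thibon [8], Reading [16], and Pilaud and Pons [14] explain and generalize this passage by means of congruences. Extensions to faces of polytopes are due to Palacios and Ronco [13] and to Curien, Delcroix-Oger and Obradović [6]. Our proof of (2) uses no permutations, no lattice property, and no criterion for comparing two trees by inversions or bracket vectors. All it needs about the order is the effect of a single rotation.

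Several ingredients are known.

- The product of trees is described as a shuffle of two branches by Chapoton [5, §2.4], and more generally by Foissy [7, §4.1] and Catoire [4, §3.2].
- The word of a marked tree is Huet's zipper [9]. Its two subwords give the usual splitting of a tree along a leaf, for which, and for its relation to the order, see [1] and [2].
- Loday [10, Proposition 1.6] proves $u/v\le u\backslash v$ by moving the vertices of one branch past those of the other.
- The argument closest to our Proposition A.1 is that of Pilaud and Pons [15, §1.2.1]. They treat binary relations by restricting a double inequality to each of two blocks.

What we add is the observation that, in terms of these words, such an argument applies directly to the generating moves.

Sections 1, 2 and 3 describe the three posets, and Sections 4, 5 and 6 prove the three formulas. The general statement on words is in the Appendix, which depends on no other section. The complete proof of (2) consists of Lemma 2.1, Proposition A.1 and Theorem 5.1. We also recover the results of [12] on the dendriform products $\prec$ and $\succ$, although (1), (2) and (3) do not need them.

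**Notation.** Let $A$ and $B$ be disjoint alphabets, whose elements are the *left* and the *right* letters. For a word $W$, let $W_A$ and $W_B$ be the subwords formed by its left and by its right letters. For words $U$ in $A$ and $V$ in $B$, the set of *shuffles* is
$$\mathrm{sh}(U,V):=\{W\mid W_A=U,\ W_B=V\}.$$

A *rule* $P\to P'$ allows the *steps* $W_1PW_2\to W_1P'W_2$. Given a set of rules, we write $W\le W'$ if a chain of steps, possibly empty, leads from $W$ to $W'$. The *exchanges* are the rules $ba\to ab$ with $a\in A$ and $b\in B$. A rule is *pure* if its two sides are both words in $A$ or both words in $B$. A set of rules is *admissible* if

(a) it consists of all the exchanges and of some pure rules;

(b) no nonempty chain of steps returns to its starting point.

## 1. Weak Bruhat order and words

Let $s_k\in S_n$ be the transposition of $k$ and $k+1$. The length $l(\omega)$ with respect to these generators is the number of inversions of $\omega$ [3, Proposition 1.5.2]. In the *weak order*, $\omega\le\omega'$ means that $\omega'=\gamma\cdot\omega$ with $l(\omega')=l(\gamma)+l(\omega)$.

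Let $n=p+q$, $A=\{1,\dots,p\}$ and $B=\{p+1,\dots,n\}$. The *word of* $\omega\in S_n$ lists the positions by decreasing value:
$$c(\omega):=\omega^{-1}(n)\,\omega^{-1}(n-1)\cdots\omega^{-1}(1).$$

**Lemma 1.1.** *The rules $ji\to ij$, for $i<j$, are admissible, and $\omega\le\omega'$ if and only if $c(\omega)\le c(\omega')$.*

*Proof.* Such a rule is an exchange if $i\le p<j$, and is pure otherwise. Every step lowers the word lexicographically, whence (b).

Take a reduced expression of $\gamma$. One sees that $\omega\le\omega'$ if and only if $\omega'$ is reached from $\omega$ by left multiplications by generators, each raising the length by one. Put $i=\omega^{-1}(k)$ and $j=\omega^{-1}(k+1)$. Passing from $\omega$ to $s_k\cdot\omega$ replaces the factor $ji$ of $c(\omega)$ by $ij$, and it adds an inversion exactly when $i<j$. $\square$

## 2. Order on planar binary trees and words

The set $Y_0$ consists of the tree $|$. Any other tree is uniquely the grafting $t=t^l\vee t^r$ of two trees on a new vertex. We number the leaves of $t\in Y_n$ from $0$ to $n$, from left to right. A *rotation* replaces a subtree $(x\vee y)\vee z$ by $x\vee(y\vee z)$. One has $t\le t'$ if a sequence of rotations leads from $t$ to $t'$. This is the Tamari order [12, Definition 2.1].

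For every tree $x$ take a left letter $\lambda_x$ and a right letter $\rho_x$, acting on trees by
$$\lambda_x(t):=x\vee t,\qquad \rho_x(t):=t\vee x.$$
A word $W$ acts by composition, its first letter acting last. Put $\langle W\rangle:=W(|)$, and mark the leaf of this tree which comes from the argument $|$. Then $W(t)$ is obtained by attaching $t$ at the marked leaf.

This is a bijection between words and trees with a marked leaf. To recover the word, walk from the root to the mark. At each vertex write $\lambda_x$ or $\rho_x$, according as the subtree $x$ which is not entered lies on the left or on the right.

The words in left letters correspond to the trees marked at their last leaf, and the words in right letters to the trees marked at their first leaf. The letter $\lambda_x$ contributes the leaves of $x$ to the left of the mark, and $\rho_x$ contributes them to the right. So $\langle W\rangle$ belongs to $Y_{p+q}$ and is marked at leaf $p$ exactly when $\langle W_A\rangle\in Y_p$ and $\langle W_B\rangle\in Y_q$.

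Consider the rules
$$\rho_z\rho_y\to\rho_{y\vee z},\qquad \rho_z\lambda_x\to\lambda_x\rho_z,\qquad \lambda_{x\vee y}\to\lambda_x\lambda_y\tag{R}$$
for all trees $x,y,z$, together with
$$\lambda_x\to\lambda_{x'},\qquad \rho_x\to\rho_{x'}\tag{R$'$}$$
whenever one rotation leads from $x$ to $x'$. Without their subscripts, the rules (R) are the familiar effect of a rotation on the left-right address of a leaf.

**Lemma 2.1.** *Under the above bijection the steps are exactly the rotations, the marked leaf keeping its number. The rules are admissible.*

*Proof.* Consider the rotation of a subtree $(x\vee y)\vee z$. If the mark is outside this subtree, the rotation takes place inside the subscript of one letter, and we get (R′). If the mark lies in $x$, in $y$ or in $z$, the rotation reads respectively
$$\rho_z\rho_y(x)\to\rho_{y\vee z}(x),\qquad \rho_z\lambda_x(y)\to\lambda_x\rho_z(y),\qquad \lambda_{x\vee y}(z)\to\lambda_x\lambda_y(z),$$
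and we get (R). Conversely, a step of type (R′) is a rotation by definition, and these three formulas show that every step of type (R) is one.

The middle rules of (R) are the exchanges, and all the other rules are pure. For (b), add up the number of leaves of the right subtree over all vertices of a tree. A rotation increases this sum by the number of leaves of $z$, which is positive. $\square$

## 3. Vertices of the hypercube and words

For $n\ge1$, order $Q_n=\{\pm1\}^{n-1}$ coordinatewise, with $-1<+1$. Let $Q_0$ be a single point, which will be the unit of the algebra. For $\epsilon\in Q_p$ and $\delta\in Q_q$, with $p,q\ge1$, put
$$\epsilon/\delta:=(\epsilon,-1,\delta),\qquad \epsilon\backslash\delta:=(\epsilon,+1,\delta).$$

Define $\phi:Y_n\to Q_n$ as follows. For $0<i<n$, the $i$th sign of $\phi(t)$ is $+1$ if leaf $i$ points to the left, and $-1$ if it points to the right. This map is onto. Indeed, for $t\neq|$, passing to $t\vee|$ appends $-1$ to $\phi(t)$, and replacing the last leaf of $t$ by $|\vee|$ appends $+1$.

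**Lemma 3.1.** *If $W$ is a word in the letters $\lambda_x,\rho_x$ which contains letters of both kinds, then*
$$\phi\langle W\rangle=\big(\phi\langle W_A\rangle,\ \pm1,\ \phi\langle W_B\rangle\big).$$

*Proof.* The leaves to the left of the mark are those of the subscripts of the left letters. These subtrees are attached as left branches, in the same order, in $\langle W\rangle$ and in $\langle W_A\rangle$. So their leaves point the same way in both trees. The same holds on the right, and the middle sign is that of the marked leaf. $\square$

## 4. The graded algebra of permutations

Let $n=p+q$, $\sigma\in S_p$ and $\tau\in S_q$. Let $Sh(p,q)$ be the set of $\xi\in S_n$ which are increasing on $\{1,\dots,p\}$ and on $\{p+1,\dots,n\}$. Let $\sigma\times\tau$ act by $\sigma$ on the first of these blocks and by $\tau$ on the second. Following [12, Definition 1.9 and §4], put
$$\sigma*\tau:=\sum_{\xi\in Sh(p,q)}\xi\cdot(\sigma\times\tau),\qquad \sigma/\tau:=\sigma\times\tau,\qquad \sigma\backslash\tau:=\xi_{p,q}\cdot(\sigma\times\tau),$$
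where $\xi_{p,q}$ has the sequence of values $(q+1,\dots,n,1,\dots,q)$.

**Theorem 4.1.** *Formula (1) holds for all $\sigma\in S_p$ and $\tau\in S_q$.*

*Proof.* Let $U=c(\sigma)$, and let $V$ be $c(\tau)$ with $p$ added to each letter. The product $\sigma*\tau$ is the sum of the permutations $\omega$ whose first $p$ values are in the same relative order as those of $\sigma$, and whose last $q$ values are in the same relative order as those of $\tau$. This condition says that $c(\omega)\in\mathrm{sh}(U,V)$. Since $c(\sigma/\tau)=VU$ and $c(\sigma\backslash\tau)=UV$, Proposition A.1 and Lemma 1.1 give (1). $\square$

For $p,q\ge1$, let $\sigma\prec\tau$ be the sum of the terms of $\sigma*\tau$ which take the value $n$ in the first block, and let $\sigma\succ\tau$ be the sum of the others.

**Proposition 4.2** ([12, Proposition 4.6]). *Let $\xi'=(1,\dots,p-1,n,p,\dots,n-1)$ and $\xi''=(q,\dots,n-1,1,\dots,q-1,n)$. Then*
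$$\sigma\prec\tau=\sum_{\xi'\cdot(\sigma\times\tau)\le\omega\le\sigma\backslash\tau}\omega,\qquad \sigma\succ\tau=\sum_{\sigma/\tau\le\omega\le\xi''\cdot(\sigma\times\tau)}\omega.$$

*Proof.* Write $U=aU'$ and $V=bV'$, with $a,b$ letters. The two products correspond to the shuffles beginning with $a$ and with $b$ respectively. The words of $\xi'\cdot(\sigma\times\tau)$ and $\xi''\cdot(\sigma\times\tau)$ are $aVU'$ and $bUV'$. Apply Corollary A.2. $\square$

## 5. The graded algebra of planar binary trees

The product of trees has unit $|$. For $u,v\ne|$ it is given recursively [12, §5] by $u*v:=u\prec v+u\succ v$, where
$$u\prec v:=u^l\vee(u^r*v),\qquad u\succ v:=(u*v^l)\vee v^r.$$
One gets $u/v$ by attaching $u$ at the first leaf of $v$, and $u\backslash v$ by attaching $v$ at the last leaf of $u$.

**Theorem 5.1.** *Formula (2) holds for all $u\in Y_p$ and $v\in Y_q$.*

*Proof.* Let $U$ be the word of $u$ marked at its last leaf, and $V$ the word of $v$ marked at its first leaf. Then $u/v=V(u)=\langle VU\rangle$ and $u\backslash v=U(v)=\langle UV\rangle$. We claim that
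$$u*v=\sum_{W\in\mathrm{sh}(U,V)}\langle W\rangle.\tag{4}$$

This is clear if $U$ or $V$ is empty. Otherwise $U=\lambda_{u^l}U'$ and $V=\rho_{v^r}V'$, where $\langle U'\rangle=u^r$ and $\langle V'\rangle=v^l$. A shuffle of $U$ and $V$ is either $\lambda_{u^l}$ followed by a shuffle of $U'$ and $V$, or $\rho_{v^r}$ followed by a shuffle of $U$ and $V'$. By induction on $p+q$, the two cases contribute $u\prec v$ and $u\succ v$. This proves (4).

Now mark every tree of $Y_{p+q}$ at leaf $p$. By Lemma 2.1, the map $W\mapsto\langle W\rangle$ is a bijection from the interval $[VU,UV]$ onto $[u/v,u\backslash v]$. By Proposition A.1, the first interval is $\mathrm{sh}(U,V)$. $\square$

**Corollary 5.2** (cf. [10, Corollary 2.4]). *Given $p$ and $q$, each $t\in Y_{p+q}$ occurs in exactly one product $u*v$ with $u\in Y_p$ and $v\in Y_q$, and its coefficient is $1$. If $W$ is the word of $t$ marked at leaf $p$, then $u=\langle W_A\rangle$ and $v=\langle W_B\rangle$.*

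*Proof.* This is a restatement of (4). $\square$

**Proposition 5.3.** *For $u,v\ne|$ one has*
$$u\prec v=\sum_{u^l\vee(u^r/v)\le t\le u\backslash v}t,\qquad u\succ v=\sum_{u/v\le t\le(u\backslash v^l)\vee v^r}t.$$

*Proof.* Apply Corollary A.2 to the two cases in the proof of (4). $\square$

The product of trees was first obtained in [11] from that of permutations, and this description can now be recovered. For a sequence of distinct integers put $\psi(\emptyset):=|$ and $\psi(\alpha_1\,m\,\alpha_2):=\psi(\alpha_1)\vee\psi(\alpha_2)$, where $m$ is the largest entry. For $t\in Y_n$, let $\psi^*(t)$ be the sum of the $\omega\in S_n$ whose sequence of values has image $t$.

**Proposition 5.4** ([11], [12, Proposition 5.3]). *The linear map $\psi^*$ preserves $*$, $\prec$ and $\succ$.*

*Proof.* We first show, by induction on the length of the concatenation $\alpha\beta$, that $\psi(\alpha\beta)$ occurs in $\psi(\alpha)*\psi(\beta)$. We may assume both sequences nonempty. If the largest entry $m$ lies in $\alpha=\alpha_1m\alpha_2$, then $\psi(\alpha\beta)=\psi(\alpha_1)\vee\psi(\alpha_2\beta)$ occurs in
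$$\psi(\alpha_1)\vee\big(\psi(\alpha_2)*\psi(\beta)\big)=\psi(\alpha)\prec\psi(\beta).$$
If $m$ lies in $\beta$, then $\psi(\alpha\beta)$ occurs likewise in $\psi(\alpha)\succ\psi(\beta)$.

Let $u\in Y_p$ and $v\in Y_q$, and cut the values of $\omega\in S_{p+q}$ into $\alpha\beta$, with $\alpha$ of length $p$. By Corollary 5.2, the coefficient of $\omega$ in $\psi^*(u*v)$ is $1$ if $\psi(\alpha)=u$ and $\psi(\beta)=v$, and $0$ otherwise. Since $\psi$ depends only on the relative order of the entries, this is also its coefficient in $\psi^*(u)*\psi^*(v)$. On both sides, the position of the largest entry decides between $\prec$ and $\succ$. $\square$

## 6. The graded algebra of the cube vertices

Put $\phi^*(\epsilon):=\sum_{\phi(t)=\epsilon}t$. This linear map is injective, since $\phi$ is onto. The product of cube vertices is the one induced through $\phi^*$ by the product of trees [12, §6].

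**Theorem 6.1.** *The image of $\phi^*$ is a subalgebra, and formula (3) holds for all $\epsilon\in Q_p$ and $\delta\in Q_q$ with $p,q\ge1$.*

*Proof.* By Corollary 5.2, $\phi^*(\epsilon)*\phi^*(\delta)$ is the sum of the trees $t\in Y_{p+q}$ whose word $W$ at leaf $p$ satisfies $\phi\langle W_A\rangle=\epsilon$ and $\phi\langle W_B\rangle=\delta$. By Lemma 3.1, these are the trees with $\phi(t)=(\epsilon,\pm1,\delta)$. Hence
$$\phi^*(\epsilon)*\phi^*(\delta)=\phi^*(\epsilon/\delta)+\phi^*(\epsilon\backslash\delta).$$
The vertices $\epsilon/\delta<\epsilon\backslash\delta$ differ in a single coordinate, so they form an interval. $\square$

## Appendix. Shuffles as an interval of words

Fix an admissible set of rules, a word $U$ in left letters and a word $V$ in right letters.

**Proposition A.1.** *Every chain of steps from $VU$ to $UV$ consists of exchanges, and*
$$\mathrm{sh}(U,V)=\{W\mid VU\le W\le UV\}.$$

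*Proof.* Take a chain from $VU$ to $UV$ and erase all the right letters. The pure steps on left letters remain steps, and the other steps become equalities. We obtain a chain from $U$ to $U$, so by (b) there was no pure step on left letters. Erasing the left letters shows in the same way that there was none on right letters. Exchanges change neither $W_A$ nor $W_B$, so every word of the chain is a shuffle of $U$ and $V$.

Conversely, let $W$ be a shuffle. Moving its left letters to the front, one exchange at a time, leads to $UV$. Moving its right letters to the front, by undoing exchanges, leads to $VU$. So $VU\le W\le UV$. $\square$

**Corollary A.2.** *Let $U=aU'$ and $V=bV'$, with $a,b$ letters. The shuffles beginning with $a$ form the interval $[aVU',UV]$, and those beginning with $b$ form the interval $[VU,bUV']$.*

*Proof.* Proposition A.1, applied to what follows the first letter, places these shuffles in the stated intervals. Conversely, the four endpoints are shuffles. So a chain running through either interval extends to a chain from $VU$ to $UV$, and therefore consists of exchanges between shuffles. An exchange cannot displace an initial left letter. Hence every word of the first interval begins with $a$, and no word of the second does. $\square$
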